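\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{\bf An area barrier for the curvature of the\\ contracting cusp Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Topping and Yin that the contracting cusp Ricci flow has maximal curvature of order $t^{-2}$. Both bounds follow, with better constants, from the fact that the area of a centred disc, plus $4\pi t$, solves the heat equation.
\end{abstract}

\section{Introduction}

A family of metrics $g(t)=u(t)(dx^2+dy^2)$ on the unit disc $B\subset\R^2$ is a Ricci flow when
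\begin{equation}\label{rf}
\partial_t u=\Delta\log u=-2Ku.
\end{equation}
Here $K$ is the Gauss curvature, and $\Delta$ and $\nabla$ are always Euclidean. When a flow emerges from singular initial data, scaling suggests curvature of order $t^{-1}$, and this is what happens for a cone. The faster, inverse square rate was found at the extinction time of certain flows by Daskalopoulos and Hamilton \cite{DH}.

Topping \cite{revcusp} conjectured that the inverse square rate also occurs at the initial time, for the flow he had constructed that closes up a hyperbolic cusp. The model cusp is the metric on $B\setminus\{0\}$ with conformal factor
\[
h=\frac{1}{r^2(\log r)^2}\in L^1_{loc}(B),\qquad r=\sqrt{x^2+y^2},
\]
and the flow is defined by the following statement.

\begin{thm}[{\cite[Theorem 1.1]{TY}; a special case of \cite[Theorem 1.1]{TYuniq}}]\label{defn}
There is exactly one smooth complete Ricci flow $g_{cc}(t)=u_{cc}(t)(dx^2+dy^2)$ on $B$, $t>0$, with $u_{cc}(t)\to h$ in $L^1_{loc}(B)$ as $t\downarrow0$.
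\end{thm}

We use only the uniqueness, and only to recognise the flow constructed below as $g_{cc}$.

Topping and Yin \cite[Theorem 1.2]{TY} proved the conjecture. They showed that the curvature $K_{cc}$ of $g_{cc}$ satisfies $\frac1{c_1t^2}\le\max_BK_{cc}(t)\le\frac{c_2}{t^2}$ for small $t$, for any $c_1>32$ and some universal $c_2$. Our purpose is to give a simpler proof of their theorem, in the following stronger form.

\begin{thm}\label{mainthm}
For every $t>0$,
\begin{equation}\label{main}
\frac1{4t^2}-\frac1t-1\le\sup_BK_{cc}(t)\le\frac{e^{6t}}{2t^2}+1.
\end{equation}
For $0<t\le\frac1{10}$ the supremum is attained, and
\[
\frac1{8t^2}\le\max_BK_{cc}(t)\le\frac1{t^2}.
\]
\end{thm}

In \cite{TY}, the upper bound combines an $L^1$--$L^\infty$ smoothing theorem \cite{TYsmooth}, a gradient estimate, a new Li--Yau inequality and a pseudolocality theorem. The lower bound uses one family of touching cigars and another of touching spheres. None of these is needed here. Instead, writing $w=1/u$, we compare the three functions
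\begin{equation}\label{three}
Q=\tfrac12\Delta w=K+\frac{|\nabla w|^2}{2w},\qquad U=r^2u,\qquad A=2t+\int_0^ru(\rho,t)\rho\,d\rho .
\end{equation}
The Euclidean disc $B_r$ has perimeter $2\pi\sqrt U$ and area $2\pi(A-2t)$ with respect to $g(t)$. For the heat operator $\Box=\partial_t-w\Delta$ of the flow, $A$ and $\log U$ are solutions and $Q$ is a subsolution. The maximum principle will give
\[
U\le A^2\qquad\text{and then}\qquad Q\le1+2e^{6t}A^{-2}.
\]
Since $A\ge2t$, the second inequality contains the upper bound. The first says that a centred disc with area of order $t^2$ has perimeter at most about $4\pi t$, and by Gauss--Bonnet this gives the lower bound.

The ingredients are classical. The function $2Q$ is Hamilton's quantity $R+|\nabla f|_g^2$ from \cite{surface}, for the potential $f=-\log u$, and the study of $\Delta w$ goes back to Aronson and B\'enilan \cite{AB}. The closest use of it that we know is by Lee and Topping \cite[Theorem 1.4]{LT}, who prove $K\le\frac1{2t}$ for complete translation invariant flows on $\R^2$. In their setting $Q$ decays because of a damping term, which is absent in ours. The function $A$ is a moment map for the rotations, and such functions are familiar in K\"ahler--Ricci flow (see e.g.\ \cite{PSSW}). Perimeter is treated as a function of enclosed area in the isoperimetric estimates of Andrews and Bryan \cite{AnBr}. The scheme of capping the cusp and passing to a limit comes from \cite{revcusp}, and the choice of a cigar-shaped cap from \cite{TY}. What appears to be new is the use of $A$ as a barrier. This relies on rotational symmetry, which the main tools of \cite{TY} do not.

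The proof of Theorem \ref{mainthm} occupies Sections \ref{sec:approx} to \ref{sec:lower}. As a supplement, we show in the appendix that its upper bound is asymptotically exact.

\begin{prop}\label{sharp}
As $t\downarrow0$, both $t^2K_{cc}(0,t)$ and $t^2\max_BK_{cc}(t)$ tend to $\frac12$.
\end{prop}

\section{Ricci flows from a capped cusp}\label{sec:approx}

\subsection{A smooth approximation of the cusp}

For $\ep\in(0,1)$, define on $B$
\[
\sigma=\frac12\log\frac{1+\ep}{r^2+\ep},\qquad\theta=\frac{r^2}{r^2+\ep}\in[0,1),\qquad h_\ep=\frac1{(r^2+\ep)\sigma^2}.
\]
The function $\sigma$ is positive and bounded, and vanishes to first order at $r=1$. Hence $h_\ep$ is the conformal factor of a smooth complete metric on $B$. As $\ep\downarrow0$, we have $h_\ep\to h$ locally uniformly on $B\setminus\{0\}$.

\begin{lemma}\label{initial}
For $u=h_\ep$ we have $-1\le K\le Q\le1+2\sigma^2$. In particular, the curvature is bounded.
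\end{lemma}

\begin{proof}
From $w=(r^2+\ep)\sigma^2$ and $r\sigma_r=-\theta$ we get $w_r=2r\sigma(\sigma-1)$. Therefore
\begin{align*}
Q&=\frac{(rw_r)_r}{2r}=2\sigma(\sigma-1)+\theta(1-2\sigma)\le2\sigma^2+1,\\
K&=Q-2\theta(\sigma-1)^2=2\sigma(\sigma-1)(1-\theta)-\theta\ge-1,
\end{align*}
where the last step uses $2\sigma(\sigma-1)\ge-\frac12$.
\end{proof}

\subsection{The approximating flows}

By the work of Shi \cite{Shi}, a complete metric of bounded curvature evolves by a complete Ricci flow on an interval $[0,T)$, with curvature bounded on each $[0,\tau]\subset[0,T)$, where either $T=\infty$ or the curvature becomes unbounded as $t\uparrow T$. The flow is unique in this class \cite{CZ}, so it inherits the symmetries of the initial metric.

Let $u=u_\ep$ be this rotationally symmetric flow starting from $h_\ep$. Define $w$, $Q$ and $U$ as in \eqref{three}, and adjust $A$ by a small constant:
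\[
A=a_\ep+2t+\int_0^ru(\rho,t)\rho\,d\rho,\qquad a_\ep=\frac1{\sigma(0)}.
\]
Then $A$ is smooth and positive, and $a_\ep\to0$ as $\ep\downarrow0$. Because $(1/\sigma)_r=rh_\ep$, we have
\begin{equation}\label{A0}
A=1/\sigma\quad\text{and}\quad U=\theta A^2\qquad\text{at }t=0.
\end{equation}
On $B\times[0,\tau]$ the curvature is bounded, so by \eqref{rf} both $u$ and $A$ stay within constant factors of their initial values. Thus
\begin{equation}\label{crude}
C^{-1}\theta\le U/A^2\le C\theta,\qquad\text{and}\qquad u,A\to\infty\ \text{ uniformly as }r\uparrow1 .
\end{equation}
Constants $C$ may depend on $\ep$ and $\tau$. They serve only to justify the following standard maximum principle.

\begin{lemma}\label{mp}
Let $f:B\times[0,\tau]\to[-\infty,\infty)$ be continuous and bounded above, and smooth with $\Box f\le0$ wherever it is finite. If $f\le0$ at $t=0$, then $f\le0$ throughout.
\end{lemma}

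\begin{proof}
Equation \eqref{rf} says that $\Box\log u=0$. Choose $C$ so that $\phi=\log u+t+C\ge0$. For $\delta>0$, the function $f-\delta\phi$ attains its maximum, by \eqref{crude}. Since $\Box(f-\delta\phi)\le-\delta$, it does so at $t=0$. Hence $f\le\delta\phi$, and we let $\delta\downarrow0$.
\end{proof}

\section{The area barrier and the curvature upper bound}\label{sec:upper}

\subsection{Estimates for the approximations $u_\ep$}

Integrating \eqref{rf} over $B_r$ gives
\begin{equation}\label{GB}
\partial_tA-2=r(\log u)_r=-2\int_0^rKu\rho\,d\rho .
\end{equation}
The second equality is the Gauss--Bonnet formula. The next lemma is the main step of the proof.

\begin{lemma}\label{key}
The flow $u_\ep$ exists for all $t\ge0$, and satisfies
\begin{gather}
U\le A^2,\qquad A^{-1}\le|\log r|,\label{est1}\\
-1\le K\le Q\le1+2e^{6t}A^{-2}.\label{est2}
\end{gather}
\end{lemma}

\begin{proof}
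We work on $B\times[0,\tau]$ for any $\tau<T$. Since $A_r=ru$, \eqref{GB} gives
\[
w\Delta A=\frac{(r^2u)_r}{ru}=2+r(\log u)_r=\partial_tA .
\]
Thus
\[
\Box A=0\qquad\text{and}\qquad w|\nabla A|^2=U.
\]

Away from the origin, $\Box\log U=\Box\log u+2\,\Box\log r=0$, and so
\[
\Box\log\frac U{A^2}=-\frac{2U}{A^2}\le0 .
\]
By \eqref{A0} and \eqref{crude}, Lemma \ref{mp} applies to $\log(U/A^2)$ and yields $U\le A^2$. This can be written $-(A^{-1})_r\le1/r$. Integrating from $r$ to $1$, where $A^{-1}$ tends to zero, completes \eqref{est1}.

Next, \eqref{rf} is equivalent to $\partial_tw=w\Delta w-|\nabla w|^2$. When we take the Laplacian of this equation, the terms $2\nabla w\cdot\nabla\Delta w$ cancel, leaving
\[
\Box Q=\tfrac12(\Delta w)^2-|\nabla^2w|^2\le0 .
\]
On the other hand, by \eqref{est1},
\[
\Box\big(e^{6t}A^{-2}\big)=6e^{6t}A^{-4}(A^2-U)\ge0 .
\]
So $Q-1-2e^{6t}A^{-2}$ is a subsolution. It is nonpositive at $t=0$ by Lemma \ref{initial} and \eqref{A0}. It is bounded above for $r\le\frac12$ by continuity, and for $r\ge\frac12$ because $K$ is bounded and \eqref{GB} and \eqref{crude} give
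\[
Q-K=\frac{(r(\log u)_r)^2}{2U}\le\frac{CA^2}U\le\frac C\theta .
\]
Lemma \ref{mp} now gives the upper bound in \eqref{est2}. The lower bound follows by applying it to $-1-K$, using the usual evolution equation $\Box K=2K^2$.

Finally, since $A\ge a_\ep$, \eqref{est2} prevents the curvature from blowing up in finite time. Hence $T=\infty$.
\end{proof}

\subsection{Convergence to $g_{cc}$ and the upper bound in Theorem \ref{mainthm}}

The same estimates allow us to remove the cap.

\begin{lemma}\label{limit}
Along a sequence $\ep\downarrow0$, we have $u_\ep\to u_{cc}$ smoothly locally on $B\times(0,\infty)$. Consequently $u_{cc}$ is rotationally symmetric and satisfies \eqref{est1} and \eqref{est2}, with $A$ as in \eqref{three}.
\end{lemma}

\begin{proof}
Lemma \ref{key} gives $-1\le K\le1+2e^{6t}(\log r)^2$. Integrating $\partial_t\log u=-2K$, we find
\begin{equation}\label{sandwich}
\exp\big(-2t-4te^{6t}(\log r)^2\big)\,h_\ep\le u_\ep(t)\le e^{2t}h_\ep .
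\end{equation}
This bounds $|\log u_\ep|$ on compact sets away from the origin, uniformly as $\ep\downarrow0$.

To cover the origin, restrict $t$ to an interval $[t_1,t_2]\subset(0,\infty)$. Since $A\ge2t_1$, \eqref{est2} gives $|Q|\le M$ with $M$ independent of $\ep$. As $(rw_r)_r=2rQ$, it follows that $|w_r|\le Mr$. Fix $\rho\in(0,1)$ with $e^{-2t_2}(\log\rho)^2>M$. For small $\ep$, \eqref{sandwich} gives $w(\rho,t)\ge M\rho^2$, and therefore
\[
|w(r,t)-w(\rho,t)|\le\tfrac12M\rho^2\le\tfrac12w(\rho,t)\qquad\text{for }r\le\rho .
\]

Thus $|\log u_\ep|$ is bounded on every compact subset of $B\times(0,\infty)$, uniformly as $\ep\downarrow0$, and \eqref{rf} is uniformly parabolic there. By the interior H\"older and Schauder estimates \cite{LSU}, a subsequence converges smoothly locally to a positive solution $u$. The limit satisfies \eqref{sandwich} with $h$ in place of $h_\ep$. So $u(t)$ is comparable to $h$ near $\partial B$, which makes the flow complete, and $u(t)\to h$ in $L^1_{loc}(B)$ as $t\downarrow0$ by dominated convergence. By Theorem \ref{defn}, $u=u_{cc}$.
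\end{proof}

For $g_{cc}$ we have $A\ge2t$, so \eqref{est1} and \eqref{est2} give
\begin{equation}\label{pointwise}
K_{cc}\le1+2e^{6t}\min\Big\{\frac1{4t^2},\,(\log r)^2\Big\}.
\end{equation}
This contains the upper bound in \eqref{main}.

\section{The curvature lower bound}\label{sec:lower}

Fix $t>0$, take $u=u_{cc}(t)$, and let $\kappa=\sup_BK_{cc}(t)$. As radial coordinate we use
\[
m=A-2t=\int_0^ru\rho\,d\rho,
\]
which ranges over $[0,\infty)$ by \eqref{est1}. The Gauss--Bonnet formula in \eqref{GB} gives
\[
\frac{dU}{dm}=2+r(\log u)_r\ge2-2\kappa m .
\]
Since $U=0$ at $m=0$, integration and \eqref{est1} yield
\[
2m-\kappa m^2\le U\le(m+2t)^2 .
\]
At $m=4t^2$ this reads $\kappa\ge\frac1{4t^2}-\frac1t-1$, which completes \eqref{main}.

For $t\le\frac1{10}$ we have $\frac14-t-t^2>\frac18$ and $\frac12e^{6t}+t^2<1$, so $\frac1{8t^2}\le\kappa\le\frac1{t^2}$. In particular $\kappa>1$, whereas $\limsup_{r\uparrow1}K_{cc}\le1$ by \eqref{pointwise}. The supremum is therefore attained, and Theorem \ref{mainthm} is proved.\qed

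\appendix
\section{Appendix: Proof of Proposition \ref{sharp}}

This appendix is not needed for Theorem \ref{mainthm}. In view of \eqref{main}, it suffices to show that for $0<\tau\le\frac1{10}$,
\begin{equation}\label{tip}
K_{cc}(0,\tau)\ge\frac{(1-3\tau)(1-3\sqrt\tau)}{2\tau^2}-1 .
\end{equation}

We return to $u=u_\ep$, with $\ep$ so small that $a_\ep<\tau$. The smooth function $W=w_r/r$ is the Euclidean average of $Q$ over $B_r$. Hence $W\ge-1$, and $W=K$ at the origin. At $t=0$ we have $W=2\sigma(\sigma-1)=2(1-A)/A^2$. Set
\[
P=2+r(\log u)_r=2-\frac{r^2W}w,\qquad L=\Box-\frac{wP}r\,\partial_r .
\]
Applying $r^{-1}\partial_r$ to $\partial_tw=w(2W+rW_r)-r^2W^2$ gives
\[
\partial_tW=w\Big(W_{rr}+\frac3rW_r\Big)-rWW_r,\qquad\text{that is,}\qquad LW=0 .
\]
From $\Box A=\Box\log U=0$, $A_r=ru$ and $U_r=ruP$, we also get $LA=-P$ and $LU=-2P^2$. With $\lambda=1/(8\sqrt\tau)$, the function
\[
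Z=A+\lambda(9\tau^2-U)+\frac t{8\lambda}\qquad\text{therefore satisfies}\qquad LZ=2\lambda\Big(P-\frac1{4\lambda}\Big)^2\ge0 .
\]

By \eqref{est1}, the set $\Omega=\{A\le3\tau\}\subset B\times[0,\tau]$ is compact, and $Z\ge A$ on it. Consider on $\Omega$ the function
\[
G=W+1-\frac{1-3\tau}{2\tau^3}\,(3\tau-Z),\qquad\text{for which}\qquad LG\ge0 .
\]
Where $A=3\tau$ we have $G\ge W+1\ge0$. At $t=0$ we also have $G\ge0$, because $W\ge2(1-3\tau)/A^2$ there and $A^2(3\tau-A)\le4\tau^3$.

For $\delta>0$, a minimum of $G+\delta t$ at any other point of $\Omega$ would force $L(G+\delta t)\le0$, which is impossible. This applies at the origin too, since $P=2$ and $G_r/r=G_{rr}\ge0$ at a minimum there. Letting $\delta\downarrow0$, we conclude that $G\ge0$ on $\Omega$.

The point $(0,\tau)$ lies in $\Omega$, and there $Z=a_\ep+2\tau+\frac{17}8\tau^{3/2}$. Letting $\ep\downarrow0$ in $G(0,\tau)\ge0$, by Lemma \ref{limit}, gives \eqref{tip}.\qed

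\end{document}
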